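# Syzygies of Schubert singularities in Grassmannians are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The terms of Lascoux's resolution of a determinantal variety, and of its extension to certain Schubert singularities by Kummini, Lakshmibai, Sastry and Seshadri, are given by Bott's theorem and the Littlewood–Richardson rule. We show that a general Schubert variety in a Grassmannian behaves very differently. If the entries of an exponentially large 0/1 matrix are computed by a Boolean circuit, then its corank is an equivariant Betti number, over $\mathbb C$, of the opposite cell of a Schubert variety of size polynomial in the circuit. Hence the non-vanishing of these Betti numbers is PSPACE-complete, and they have no counting formula, even one with signs, unless PP = PSPACE.

## 1. Introduction

Lascoux [Las] described the syzygies of generic determinantal ideals in characteristic zero. Determinantal varieties are open subsets of Schubert varieties in Grassmannians, so one would like a similar description for all these Schubert varieties.

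Let $P\subset \mathrm{GL}_N$ be a maximal parabolic subgroup, $X_P(w)\subseteq \mathrm{GL}_N/P$ a Schubert variety, and $Y_P(w)$ its intersection with the opposite big cell. Kummini, Lakshmibai, Sastry and Seshadri [KLSS] expressed the minimal free resolution of $\mathbb C[Y_P(w)]$ through the cohomology of homogeneous bundles that are not completely reducible. For a class of $w$ they computed this cohomology, by alternating Bott's theorem with the Littlewood–Richardson rule, and they left the general case open. Woo and Yong ask more generally for a combinatorial determination of the multigraded Betti numbers of Kazhdan–Lusztig ideals [WY1, Problem 5.4]; see also [WY2, Problem 6.12]. The regularity is now known [RRW, PSW].

We show that, in a precise sense, the general problem has no such solution. Let $Y$ be a subvariety of an affine space with coordinate ring $R$, stable under a reductive group $L$. Write $\beta_{i,\delta}(Y)$ for the multiplicity of an irreducible $L$-module $\delta$ in $\operatorname{Tor}^R_i(\mathbb C[Y],\mathbb C)$. When $L$ is the diagonal torus, these are the multigraded Betti numbers. A Boolean circuit $C(x,y)$, with $x\in\{0,1\}^p$ and $y\in\{0,1\}^q$, defines a linear map $M_C:\mathbb C^{2^p}\to\mathbb C^{2^q}$ with entries $C(x,y)$.

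**Theorem 1.1.** *From a Boolean circuit $C$ one can construct in polynomial time, with all integers written in unary,*

(a) *an opposite cell $Y=Y_P(w)$ in a Grassmannian, a Levi subgroup $L$ stabilizing it, an irreducible $L$-module $\delta$ and an integer $i$;*

(b) *a one-sided mixed ladder determinantal variety $Y$, a multidegree $\delta$ and an integer $i$;*

*such that in each case $\beta_{i,\delta}(Y)=\dim\operatorname{coker}M_C$.*

A function is in #P if it counts objects of polynomial size that can be recognized in polynomial time. It is in GapP if it is a difference of two such functions. These classes formalize positive and signed combinatorial rules; see [IPP]. The rules of [Las] and [KLSS] are positive in this sense.

**Corollary 1.2.** *In either setting of Theorem 1.1, deciding whether $\beta_{i,\delta}(Y)\ne0$ is PSPACE-complete. Hence $\beta$ is not in #P unless NP = PSPACE, and not in GapP unless PP = PSPACE. The last assertion also holds for the multigraded Betti numbers of the varieties $Y_P(w)$.*

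The proof has two steps. Let $\mathrm{Fl}(A)$ be the variety of complete flags $K_1\subset\dots\subset K_{n-1}$ in $A=\mathbb C^n$, and consider the homogeneous bundles
$$\mathcal E=\textstyle\bigwedge^gK_{n-1}\otimes\bigotimes_i(\det K_i)^{n_i}\otimes\bigotimes_j\operatorname{Sym}^{N_j}(A/K_{i_j}),\qquad n_i\in\mathbb Z. \tag{1.1}$$
In the first step we show that their cohomology occurs among the syzygies of Schubert singularities. The second step is the following theorem.

**Theorem 1.3.** *From $C$ one can construct in polynomial time a bundle (1.1) and integers $e,m$ such that*
$$H^e(\mathrm{Fl}(A),\mathcal E)\cong(\det A)^m\otimes\operatorname{coker}M_C .$$

We arrange that Bott's theorem leaves just two terms in a spectral sequence. The differential between them is a Bézoutian, transported through a sequence of maps between skew representations of a symmetric group. We have enough control over these maps to make the differential any prescribed tensor network.

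Several ideas come from earlier work. Ruling out combinatorial rules by complexity theory follows Ikenmeyer, Pak and Panova [IPP], and the hardness of singularity for matrices given by circuits is due to Grenet, Koiran and Portier [GKP]. We use the pure resolutions of [EFW], and the Bézoutian as a differential as in [ES]. The maps $\Gamma$ of §2.3 are blocks of exchange matrices in the sense of [EV]. Computing with partial transpositions, and encoding a bit in the invariants of four spins, are ideas from quantum computation [BKLW, ABKM].

Section 2 collects preliminaries, and Section 3 carries out the first step. Section 4 computes the differential. Section 5 proves the results stated above. Sections 6 and 7 contain an example and further remarks.

## 2. Preliminaries

### 2.1. Notation and conventions

We work over $\mathbb C$. A Levi subgroup is the group of block-diagonal matrices for some partition of a basis. We write $\doteq$ for equality up to a non-zero scalar, and $s_i$ for the transposition $(i,i+1)$.

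### 2.2. Schubert varieties and the geometric technique

Let $E_1\subseteq\dots\subseteq E_t\subseteq E$ be coordinate subspaces, and let $k_1\le\dots\le k_t$ with $k_i\le\dim E_i$. Put
$$V=\{K_1\subseteq\dots\subseteq K_t : K_i\subseteq E_i,\ \dim K_i=k_i\}.$$
This is a tower of Grassmann bundles. Its tangent bundle is filtered by the bundles $\operatorname{Hom}(K_i/K_{i-1},E_i/K_i)$.

Let $F$ have basis $\{f_j\}$, and attach each *column* $j$ to an index $i(j)$. Let $Y\subseteq\operatorname{Hom}(E,F)$ consist of the $\varphi=(\varphi_j)$ such that, for every $i$, the forms $\varphi_j$ with $i(j)\ge i$ have a common kernel of dimension at least $k_i$ in $E_i$. Up to an affine factor, $Y$ is a one-sided mixed ladder determinantal variety. Its ideal is generated by the corresponding minors [Ful].

Put $F_i=E_i\oplus\langle f_j:i(j)<i\rangle$. Taking graphs identifies $Y$ with an affine chart of the Schubert variety
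$$X=\{G\in\mathrm{Gr}(\dim E,E\oplus F):\dim (G\cap F_i)\ge k_i\text{ for all }i\}.$$
Suppose that

$(*)$ for every $i$, either $E_i=E$ or no column is attached to an index less than $i$.

Then $E$ and the $F_i$ lie in one coordinate flag. The chart is the opposite big cell for this flag, and $Y=Y_P(w)$.

In general, the flags $K_1\subseteq\dots\subseteq K_t\subseteq G$ with $K_i\subseteq F_i$ form a Schubert variety that projects onto $X$. The derived direct image of its structure sheaf is $\mathcal O_X$ [BK, §3.3]. Its part over $Y$ is the vector bundle $\{(\varphi,K_\bullet):\varphi_j(K_{i(j)})=0\}$ on $V$. So the geometric technique [Wey, 5.1.2] gives, in column degree $d=(d_j)$,
$$\operatorname{Tor}_i^R(\mathbb C[Y],\mathbb C)_d=H^{|d|-i}\Big(V,\ \textstyle\bigotimes_j\bigwedge^{d_j}K_{i(j)}\Big). \tag{2.1}$$
This is equivariant for the stabilizer of the $E_i$.

### 2.3. Homogeneous bundles and representations

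A *configuration* is a set $\lambda=\{x_1>\dots>x_r\}$ of integers, called *particles*. For $\dim Q=r$, let $V_\lambda$ be the irreducible $\mathrm{GL}(Q)$-module of highest weight $(x_i+i-1)_i$. Adding a box of content $x$ moves a particle from $x$ to $x+1$. By Pieri's rule, tensoring with $\operatorname{Sym}^NQ$ adds a horizontal strip of $N$ boxes.

Let $\ell\subset Q'$ be a line, and put $Q=Q'/\ell$ and $\mathfrak u=\operatorname{Hom}(Q,\ell)$. Let $p\in\mathbb Z$. The theorems of Bott [Wey, §4.1] and Kostant [Kos] say the following.

* As $\ell$ varies, the bundle $V_\lambda(Q)\otimes\ell^{p+r}$ has no cohomology if $p\in\lambda$. Otherwise its cohomology is $V_{\lambda\cup p}$, in degree $\#\{x\in\lambda:x<p\}$.
* The part of $H_*(\mathfrak u,V_\lambda(Q'))$ of weight $p+r$ for $\mathrm{GL}(\ell)$ is zero if $p\notin\lambda$. Otherwise it is $V_{\lambda\setminus p}$, in degree $\#\{x\in\lambda:x<p\}$.

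For a skew shape $\theta=\lambda'/\lambda$ with $g$ boxes, put
$$S^\theta=\operatorname{Hom}_{\mathrm{GL}(Q)}(V_\lambda\otimes Q^{\otimes g},V_{\lambda'}).$$
The boxes of our skew shapes will have distinct contents. We therefore name a box by its content, and write a standard tableau as the sequence $T=(T_1,\dots,T_g)$ of its boxes. The chains of Pieri maps, suitably scaled, form Young's seminormal basis of $S^\theta$ (see [Ram]):
$$s_iv_T=\tfrac1u\, v_T+\big(1+\tfrac1u\big)v_{s_iT},\qquad u=T_{i+1}-T_i. \tag{2.2}$$
Here $v_{s_iT}=0$ if $s_iT$ is not standard. In particular every $v_T$ generates $S^\theta$, and every dual basis vector generates $(S^\theta)^*$.

Choose an ordering $\theta_1,\theta_2,\dots$ of the connected components of $\theta$. The tableaux that list the components in this order identify $S^\theta$ with the module induced from $S^{\theta_1}\boxtimes S^{\theta_2}\boxtimes\cdots$. For $g=2a$, the multiplicity space of the Specht module $S^{(a,a)}$ in $S^\theta$ is thus
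$$\operatorname{Inv}(\theta):=\big(S^\theta\otimes_{S_g}(\mathbb C^2)^{\otimes g}\big)^{\mathrm{SL}_2}\cong\Big(\bigotimes_i\mathrm S_{\theta_i}\mathbb C^2\Big)^{\mathrm{SL}_2},$$
where $\mathrm S_{\theta_i}$ is the skew Schur functor. Interchanging two consecutive components changes this identification by an equivariant isomorphism on the two factors concerned. We need two cases.

* For isolated boxes $x,x+u$, the isomorphism is $\doteq s+1/u$ by (2.2), where $s$ is the flip of $\mathbb C^2\otimes\mathbb C^2$.
* For a vertical domino and a box or another vertical domino, it is a scalar, because $\bigwedge^2\mathbb C^2$ is trivial.

Let $\sigma=\mu/\lambda$ and $\sigma'=\mu'/\lambda'$ be horizontal strips of $N$ boxes, and put $\theta'=\mu'/\mu$. Define an $S_g$-map $\Gamma:S^\theta\to S^{\theta'}$ by sending $\eta$ to the composite
$$V_\mu\otimes Q^{\otimes g}\to V_\lambda\otimes\operatorname{Sym}^NQ\otimes Q^{\otimes g}\cong V_\lambda\otimes Q^{\otimes g}\otimes\operatorname{Sym}^NQ\xrightarrow{\eta\otimes1}V_{\lambda'}\otimes\operatorname{Sym}^NQ\to V_{\mu'}.$$
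The outer arrows are Pieri maps.

**Lemma 2.1.** *The coefficient of $v_{T'}$ in $\Gamma v_T$ is non-zero if and only if, for every $i$, the shape $\sigma_i=(\mu+T'_{\le i})/(\lambda+T_{\le i})$ is defined and is a horizontal strip.*

*Proof.* Move $\operatorname{Sym}^NQ$ past the factors $Q$ one at a time. The tableaux $T,T'$ determine all the intermediate shapes, so the coefficient is a product of $g$ coefficients from the case $g=1$. We show that these are non-zero.

For $g=1$ we compare two orthogonal bases of $\operatorname{Hom}_{\mathrm{GL}(Q)}(V_\lambda\otimes Q\otimes\operatorname{Sym}^NQ,V_{\mu'})$. In the basis $e_x$ the box $x$ is added first, and in the basis $e'_{x'}$ the box $x'$ is added last. If $\mu'/\lambda$ is not a horizontal strip, the space is one-dimensional and we are done.

Otherwise the projector $\Pi$ onto $\operatorname{Sym}^{N+1}Q$ has rank one on this space. It kills no $e_x$ or $e'_{x'}$, since seminormal vectors generate $S^{\mu'/\lambda}$, which contains the trivial module. The operator $\sum E_{ij}\otimes E_{ji}$ on $V_\lambda\otimes Q$ acts on each summand by the content of the added box. On $\operatorname{Sym}^NQ\otimes Q$ it equals $(N+1)\Pi-1$. Hence
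$$(x'+1-x)\langle e'_{x'},e_x\rangle=(N+1)\langle e'_{x'},\Pi e_x\rangle\neq0.\qquad\square$$

**Corollary 2.2.** *Let $\alpha\in\theta$ and $\beta\notin\theta$.*

(a) *Let $T=(T^0,\alpha,T^1)$, where $\alpha$ and the boxes of $T^1$ are isolated in $\theta\cup\beta$. Write $T^1-1$ for the boxes directly beneath those of $T^1$. If $\sigma=\alpha\cup T^1$ and $\sigma'=\beta\cup(T^1-1)$, then $\Gamma v_T\doteq v_{(T^0,\beta,T^1-1)}$.*

*For (b) and (c), let $N=1$, $\sigma=\alpha$ and $\sigma'=\beta$.*

(b) *If $\beta$ is isolated in $\theta\cup\beta$, then $\Gamma$ is injective.*

(c) *Let $\theta_0$ be a union of components of $\theta\cup\beta$ containing neither $\alpha$ nor $\beta$, and list $\theta_0$ first. Then $\Gamma$ is induced from $\mathrm{id}\boxtimes\Gamma_1$ for a non-zero map $\Gamma_1$.*

*Proof.* (a) The strip $\sigma_{i-1}$ arises from $\sigma_i$ by adding $T_i$ and removing $T'_i$. Start with $\sigma_g=\sigma'$. When $x\in T^1$ is added, $x-1$ must be removed. After that every choice is forced, since no $T'_i$ lies in $\sigma$. The resulting strips are horizontal.

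(b) By the lemma, $\Gamma^*v^*_{(\beta,T^0)}\doteq v^*_{(\alpha,T^0)}$ for a tableau $T^0$ of $\theta\setminus\alpha$. This vector generates $(S^\theta)^*$.

(c) If $T$ begins with a tableau $T^0$ of $\theta_0$, so must $T'$. The coefficient is a function of $T^0$ times a function of the remaining entries, and the first function is constant by equivariance. For a non-zero coefficient, obtain $T'$ from $T$ by deleting $\alpha$ and appending $\beta$. $\square$

## 3. From flag varieties to Schubert singularities

Let $\mathbb C^*$ act on a smooth projective variety $V$ and on a vector bundle $\mathcal F$. For a fixed component $Z$, write its normal bundle as $\mathcal N^+\oplus\mathcal N^-$ according to the sign of the weights. Let $V_Z$ be the Białynicki-Birula cell tangent to $\mathcal N^+$ [BB].

The local cohomology groups $H^*_{V_Z}(\mathcal F)$ form the first page of a spectral sequence converging to $H^*(V,\mathcal F)$; compare [Kem]. Filter by the order of the pole along $V_Z$, and then by the degree along the fibres of $V_Z\to Z$. The graded pieces are the cohomology groups on $Z$, shifted by $\operatorname{rk}\mathcal N^-$, of
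$$\mathcal F|_Z\otimes\det\mathcal N^-\otimes\operatorname{Sym}\big(\mathcal N^-\oplus(\mathcal N^+)^*\big).$$
So $Z$ contributes only weights at most $w(Z)$, the top weight of $\mathcal F|_Z\otimes\det\mathcal N^-$. If a single component maximizes $w(Z)$, then the part of $H^*(V,\mathcal F)$ of that weight is the shifted cohomology of the top-weight part of $\mathcal F|_Z\otimes\det\mathcal N^-$. All this is equivariant for any connected group commuting with $\mathbb C^*$.

In the next three lemmas we adjoin new summands to $E$. We say that one cohomology *occurs in* another if, up to a shift and a character, it is the multiplicity space of an irreducible representation of the general linear groups of the new summands. The shifts and characters are explicit in the proofs.

**Lemma 3.1.** *Let $\mathcal F=\bigwedge^gK_{n-1}\otimes\bigotimes_{i<n}(\det K_i)^{n_i}$. Let $\pi_j$ be partitions, and let $B_j$ have dimension the number of parts of $\pi_j$. Let $V_1$ be the variety of §2.2 with $k_i=i$ and $E_i=A\oplus\bigoplus_{i_j<i}B_j$ for $1\le i\le n$. If $s>g+\sum i|n_i|+\sum|\pi_j|$, then*
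$$H^*\Big(\mathrm{Fl}(A),\mathcal F\otimes\bigotimes_j\mathrm S_{\pi_j}(A/K_{i_j})\Big)\quad\text{occurs in}\quad H^*(V_1,\mathcal F\otimes(\det K_n)^{-s}).$$

*Proof.* Give $B=\bigoplus B_j$ weight $1$. The open cell is the locus where $K_n$ is the graph of a map $A\to B$. It is the total space of $\bigoplus_j\operatorname{Hom}(A/K_{i_j},B_j)$ over $\mathrm{Fl}(A)$, and on it the $K_i$ are pulled back from the base. Every other fixed component has $K_n\cap B\ne0$, so $w(Z)<-\sum|\pi_j|$. Now take the multiplicity space of $\bigotimes\mathrm S_{\pi_j}B_j^*$ and apply Cauchy's formula. $\square$

**Lemma 3.2.** *Let $V$ be as in §2.2 and fix $i$. Let $\mathcal F$ be a tensor construction on the $K_l$ with $l<i$, and suppose that $i(j)>i$ for all $j$. Form $V'$ by adjoining a space $B$ of dimension $s$ to every $E_l$ with $l\ge i$, inserting after $K_i$ a subspace $K'\subseteq E_i\oplus B$ of dimension $k_i+s$, and increasing $k_l$ by $s$ for $l>i$. If $\kappa>s\dim E$, then*
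$$H^*\Big(V,\mathcal F\otimes(\det K_i)^{-s}\otimes\bigotimes_j\textstyle\bigwedge^{d_j}K_{i(j)}\Big)$$
*occurs in*
$$H^*\Big(V',\mathcal F\otimes(\textstyle\bigwedge^sK')^{\otimes\kappa}\otimes\bigotimes_j\bigwedge^{d_j+s}K_{i(j)}\Big)$$
*as a weight space.*

*Proof.* Give $B$ weight $1$. Put $W=s(\kappa+\#\{j\})$ and $r=\dim E_i-k_i$. A fixed component with $B\not\subseteq K'$ has $w\le W-\kappa$. If $B\subseteq K'$ and $\dim(K_i\cap B)=c$, then $\mathcal N^-$ has rank $c(r+c)+(s-c)r$, so $w=W-sr-c^2$. The maximum is attained only at $c=0$. This component is $V$, and on it $\mathcal N^-=\operatorname{Hom}(B,E_i/K_i)$. $\square$

**Lemma 3.3.** *Let $b_1,\dots,b_{n-2}\ge0$ have sum $b$. Form $V_2$ from $V_1$ by adjoining a space $D_i$ of dimension $b_i$ to every $E_l$ with $l>i$, and increasing $k_n$ by $b$. Put*
$$\mathcal G=\textstyle\bigwedge^gK_{n-1}\otimes(\det K_{n-1})^\kappa\otimes(\det K_n)^{-s},\qquad\kappa,s>nb.$$
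*Then $H^*\big(V_1,\mathcal G\otimes\bigotimes_i\det(K_{n-1}/K_i)^{-b_i}\big)$ occurs in $H^*(V_2,\mathcal G)$.*

*Proof.* Give $D=\bigoplus D_i$ weight $-1$. The fixed component with $K_{n-1}\cap D=0$ and $D\subseteq K_n$ is $V_1$. Its bundle $\mathcal N^-$ is filtered by the $\operatorname{Hom}(K_l/K_{l-1},D_i)$ with $i<l<n$. This gives the stated twist, and $w\ge sb-nb$. Every other component has $w\le sb-\min(\kappa,s)$. $\square$

**Proposition 3.4.** *Theorem 1.3 implies Theorem 1.1.*

*Proof.* Up to a character, $(\det K_{n-1})^{-1}=A/K_{n-1}$. So we may make $n_{n-1}$ in (1.1) as large as we please, at the cost of one more symmetric power.

For (b), take $n_{n-1}\ge0$ and apply Lemma 3.1, in which all the $B_j$ are lines. Then remove the negative powers of determinants by Lemma 3.2, in decreasing order of $i$. The result is a tensor product of exterior powers, so (2.1) applies. We have only taken weight spaces.

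For (a), regard each negative power of $\det K_i$ with $i\le n-2$ as a Schur functor of $A/K_i$, and apply Lemma 3.1. Remove the positive powers with $i\le n-2$ by Lemma 3.3. Then apply Lemma 3.2 with $i=n$. Columns are now attached only to $K_{n-1}$ and $K'$, and the ambient space of both $K_n$ and $K'$ is all of $E$. So $(*)$ holds.

In both cases we finish by taking the weight of $(\det A)^m$ for the torus of $\mathrm{GL}(A)$. All dimensions and exponents remain polynomially bounded. $\square$

## 4. Cohomology of homogeneous vector bundles

Put $Q_r=A/K_{n-r}$, $\ell_r=\ker(Q_r\to Q_{r-1})$ and $\mathcal O(1)=Q_1$. A *program* builds a bundle $\mathcal L$ on $\mathrm{Fl}(A)$. It starts with $r=1$ and the trivial bundle, ends with $r=n$, and uses two kinds of instruction.

* *Insert $p$*: tensor with $\ell_{r+1}^{p+r}$, and increase $r$ by one.
* *Step of size $N$*: tensor with $\operatorname{Sym}^NQ_r$.

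The bundle $\mathcal E=\bigwedge^gK_{n-1}\otimes\mathcal L$ has the form (1.1), up to a power of $\det A$.

A *history of level $k$* is a sequence of configurations starting with $\{k\}$. At an insertion it acquires a particle at $p$, which must have been vacant. At a step it acquires a horizontal strip of size $N$. Forget $Q_1,Q_2,\dots$ in turn, applying the rules of Bott and Pieri. We find that $H^*(\mathcal L(k))$ has one irreducible summand for each history of level $k$, given by its last configuration.

**Set-up 4.1.** Let $g=2a$. Our programs use pairwise disjoint intervals of $\mathbb Z$, called *sites*.

1. The *entrance* is $[0,g]$. The first instruction inserts $a$. Later the entrance is *closed*, by consecutively inserting all its points except $a$ and $g$. Its boxes form the ribbon $\rho=\{a,g\}/\{0,a\}$, which has two rows of length $a$.
2. A *column site* is an interval $[c-l+1,c+1]$. The points $c,c-1,\dots,c-l+1$ are inserted in this order, at various times. We say that these insertions *release* the boxes with the same contents; the $l$ boxes form a column. Later the site is *closed*, by inserting $c-l+1$ again.
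3. The *exit* is $[p_0,p_0+g]$, and lies below the other sites. The point $p_0+a$ is inserted, and later $p_0$. Its boxes form a translate $\rho'$ of $\rho$.

The sizes of the steps add up to the number of boxes outside the exit. Let $I=[p_0,p_1]$, where $p_1$ exceeds every site by more than this number. The program ends with the *final insertions*: all points of $I$ outside the sites, and all points of the exit except $p_0,p_0+a,p_0+g$. Thus $|I|=n+1$.

Let $\mathcal H_k$ be the set of histories of level $k$. For $H\in\mathcal H_0$ and $H'\in\mathcal H_g$, follow the skew shape $\theta=H'/H$ through the program. Each step gives a map $\Gamma$. Each insertion leaves $\theta$ unchanged and gives a non-zero scalar, specified in the proof below, which depends only on the current configurations. Let $\Gamma_{H,H'}:S^\rho\to S^{\rho'}$ be the composite, taken from after the first instruction until before the final insertions. It is zero if $H'/H$ is at some time undefined.

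**Proposition 4.2.** *There are explicit integers $e,m$ such that $H^e(\mathcal E)=(\det A)^m\otimes\operatorname{coker}d$, where $d:\mathbb C^{\mathcal H_0}\to\mathbb C^{\mathcal H_g}$ has entries*
$$\langle\Gamma_{H,H'}h,\Phi\rangle .$$
*Here $h\in S^\rho$ and $\Phi\in(S^{\rho'})^*$ are independent of $H$ and $H'$. Both are invariant under $S_a\times S_a$, and both have non-zero components of type $(a,a)$.*

*Proof.* *The two surviving terms.* Consider a history of level $0\le k\le g$. Particles only move upward, and none can pass $p_1$. Because of the final insertions, every particle that starts in a site ends in a site. Each site other than the exit is given as many particles as it has points. Working down from the highest site, we see that no particle ever leaves its site.

Consequently all boxes outside the exit are added, together with exactly $k$ boxes of the exit. The final insertions force $k\in\{0,a,g\}$, and the first instruction excludes $k=a$. The last configuration is $I\setminus\{p_0+g-k\}$. Define $m$ by $V_{I\setminus p_0}=(\det A)^m$.

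Bott's degrees agree for all histories, with two exceptions. Compared with level $g$, level $0$ gains $1$ at the first instruction and $2(a-1)$ at the final insertions. Now use the resolution
$$0\to\textstyle\bigwedge^gK_{n-1}\to\bigwedge^gA\otimes\mathcal O\to\bigwedge^{g-1}A\otimes\mathcal O(1)\to\dots\to\mathcal O(g)\to0 .$$
In its spectral sequence only levels $0$ and $g$ survive, in consecutive total degrees $e-1$ and $e$. So $H^e(\mathcal E)$ is a quotient of $(\det A)^m\otimes\mathbb C^{\mathcal H_g}$. It remains to compute the differential on this isotypic component.

*Undoing the program.* At a given time, the instructions so far define a bundle $\mathcal L'$ on $\mathrm{Fl}(Q)$, where $\dim Q=r$. Put $S=\operatorname{Sym}Q$. For a complex $\mathbf F$ of equivariant graded free $S$-modules, let $\mathbf F^\vee$ be the dual complex of bundles, in which $W\otimes S(-k)$ becomes $W^*\otimes\mathcal O(k)$. Going backward through the program, we write the required multiplicity complex, up to a shift, as
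$$R\Gamma(\mathrm{Fl}(Q),\mathcal L'\otimes\mathbf F^\vee)^{\mathrm{GL}(Q)}. \tag{4.1}$$
At the end of the program, $\mathbf F$ is the part with $k\ge0$ of the Koszul complex with generators $\bigwedge^{g-k}A^*\otimes(\det A)^m=V_{I\setminus\{p_0+g-k\}}$.

To undo a step, tensor $\mathbf F$ with $(\operatorname{Sym}^NQ)^*$. To undo an insertion, base change along $\operatorname{Sym}Q'\to\operatorname{Sym}Q$, form the Chevalley–Eilenberg complex $C_\bullet(\mathfrak u,\mathbf F)$, and take the prescribed weight of $\mathrm{GL}(\ell)$. This is Frobenius reciprocity for the stabilizer of $\ell$, whose unipotent radical acts trivially on $\mathrm{Fl}(Q)$ and on $\mathcal L'$. We may then pass to the minimal model, whose generators are given by Kostant's theorem.

First undo the final insertions on the whole Koszul complex. Let $J\subset I$ be the complement of the final insertions, so that $|J|=r+1$. The surviving generators are the $V_{J\setminus x}$ with $x\in J$. Lowering $x$ to the next element $x'$ of $J$ raises $k$ by $x-x'$ and lowers Kostant's degree by $x-x'-1$. So the generators lie in $r+1$ consecutive homological degrees.

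This complex is exact away from the origin, because the Koszul complex is. By the acyclicity lemma it is a minimal resolution; it is the pure resolution of [EFW]. Its differentials are therefore non-zero. The part with $k\ge0$ is
$$W_2\otimes S(-g)\to W_1\otimes S(-a)\to W_0\otimes S, \tag{4.2}$$
with Pieri maps as differentials. Compose them without multiplying in $S$, to get
$$\Phi:W_2\to W_0\otimes\operatorname{Sym}^aQ\otimes\operatorname{Sym}^aQ\subset W_0\otimes Q^{\otimes g}.$$
This is the dual seminormal vector of the tableau that fills $\rho'$ row by row. It generates $(S^{\rho'})^*$, so it has the stated properties.

*The form (4.2) persists.* Call a summand $V_\lambda$ of some $W_i$ *deficient* if, for some $x$, the set $\lambda$ has fewer particles in $[x,\infty)$ than have so far been inserted there. Here the initial particle counts as inserted at $0$. The differentials lower particles, so the deficient summands form a subcomplex. No partial history reaches a deficient configuration, so this subcomplex contributes zero to (4.1). We divide by it at every stage.

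Undoing a step only lowers particles. So in the remaining summands each site contains exactly as many particles as have been inserted in it. When we undo an insertion of $p$, there are two cases. If the insertion is part of a closing, the particles of that site are completely determined. Otherwise no particle of that site lies below $p$. In both cases Kostant's degree is the same for all summands. We again obtain a complex (4.2), with the maps induced on $\mathfrak u$-homology.

We now follow the blocks of the composite $W_2\to W_0\otimes Q^{\otimes g}$. Each block lies in some $(S^\theta)^*$. By adjunction, undoing a step applies the transpose of $\Gamma$.

Undoing an insertion gives an $S_g$-map that respects composition. It is non-zero on the Pieri map for a single box. Indeed, $V_{\lambda'}\to V_\lambda\otimes Q'$ is split injective. In the prescribed weight, the kernel of $H_j(\mathfrak u,V_\lambda\otimes Q')\to H_j(\mathfrak u,V_\lambda)\otimes Q$ comes from $H_j(\mathfrak u,V_\lambda)\otimes\ell$, so it is a quotient of $V_{\lambda\setminus(p-1)}$. This configuration contains $p$, and hence differs from $\lambda'\setminus p$. Thus the map sends each dual seminormal vector to a non-zero multiple of the corresponding one. By equivariance it is a non-zero scalar.

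*The Bézoutian.* Stop when only the first instruction remains. Then $\mathrm{Fl}(Q)=\mathbb P^1$, and the complex of bundles is
$$W_0^*\otimes\mathcal O(-a-1)\to W_1^*\otimes\mathcal O(-1)\to W_2^*\otimes\mathcal O(a-1).$$
Let $z$ be a coordinate on $\mathbb P^1$. An entry of the unmultiplied composite has the form $F(y,z)=\sum f(y)f'(z)$, with $F(z,z)=0$. The differential sends the Čech class $z^{-i}$, $1\le i\le a$, to $\pm\sum f'\cdot[fz^{-i}]_{\ge0}$. We have
$$\sum_iy^{i-1}[fz^{-i}]_{\ge0}=\frac{f(z)-f(y)}{z-y},$$
so the matrix of the differential has generating function $\pm F/(y-z)$.

Extend the equivariant map $F\mapsto\pm F/(y-z)$ to $Q^{\otimes g}$ by zero on the orthogonal complement of its domain. This gives $h\in S^\rho$. It is $S_a\times S_a$-invariant, and it is non-zero on $(y-z)^a$, which spans $\mathrm S_{(a,a)}Q$. $\square$

## 5. Construction of the bundles

A *domino* means a vertical domino. Let $\Delta$ be a shape whose components are $a$ dominoes. We have $S^\rho=\bigoplus_{j=1}^aS^{(g-j,j)}$, so $S^{(a,a)}$ is the only common constituent of $S^\rho$ and $S^\Delta$. It occurs once in each.

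Suppose that $g$ steps of size one replace a shape $\theta$ by a non-adjacent shape $\theta'$. Thus $H$ adds $\theta$ in the order of a tableau $T$, while $H'$ adds $\theta'$ in the order of a tableau $T'$.

**Lemma 5.1.** *If $(\theta,\theta')$ is $(\rho,\Delta)$ or $(\Delta,\rho')$, then for every $T'$ there is a $T$ for which the composite $S^\theta\to S^{\theta'}$ is non-zero.*

*Proof.* Let $\omega\in S_{2g}$ interchange the first and last $g$ letters. Let $\Omega$ be its compression to the subspace $S^\theta\boxtimes S^{\theta'}$ of $S^{\theta\sqcup\theta'}$. The composite sends $x$ to the coefficient of $v_T$ in $\Omega(x\otimes v_{T'})$. The map $\Omega$ interchanges the two actions of $S_g$, and $v_{T'}$ generates $S^{\theta'}$. So it suffices to show that $\Omega\ne0$, that is, to find one good pair $(T,T')$.

Reversing tableaux and negating contents preserves (2.2), with $s_i$ replaced by $s_{2g-i}$. This interchanges the two cases, so we may assume that $\theta=\rho$.

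Repeat the following two moves. First replace the first remaining box of the upper row by the top box of a new domino. Then replace the first remaining box of the lower row by the bottom box of that domino. All the spaces $\operatorname{Inv}$ along the way are one-dimensional.

The first move is injective by Corollary 2.2(b). Suppose that the lower row has length $l$. By Corollary 2.2(c), the second move is induced by a non-zero map between two $S_{l+1}$-modules whose only common constituent is $S^{(l,1)}$. It therefore acts through a surjection $\operatorname{Sym}^l\mathbb C^2\otimes\mathbb C^2\to\operatorname{Sym}^{l-1}\mathbb C^2$. So both moves are isomorphisms on $\operatorname{Inv}$. $\square$

Let $\varepsilon\in\mathbb C^2\otimes\mathbb C^2$ be the alternating tensor, and put $U=\operatorname{End}_{\mathrm{SL}_2}(\mathbb C^2\otimes\mathbb C^2)=\langle1,s\rangle$. A *word* is a product $\Psi$ of operators on $(\mathbb C^2)^{\otimes g}$. Each factor is either a *gate* $s_i+1/u$, with $u\in\mathbb Z$ and $|u|\ge2$, or a variable element of $U$ acting on the last two tensor factors. Each variable appears once, and is designated an *input* or an *output*. If there are $p$ inputs and $q$ outputs, the multilinear form $\langle\varepsilon^{\otimes a},\Psi\varepsilon^{\otimes a}\rangle$ defines a map
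$$M_\Psi:U^{\otimes p}\to(U^*)^{\otimes q}.$$

**Proposition 5.2.** *From a word $\Psi$ one can construct in polynomial time a program as in Set-up 4.1 with $\operatorname{coker}d\cong\operatorname{coker}M_\Psi$.*

*Proof.* We describe the program together with its intended histories, and then show that there are no others. A site is *open* from its first insertion until it is closed. We assign a real *height* to each site other than the exit, and a real *threshold* to each step, so that the following holds.

$(\dagger)$ At each step, an intended history of level $0$ adds one box to every open site above the threshold, and no box to any open site below it.

Between the operations below, $\theta$ consists of $g$ isolated boxes $c_1,\dots,c_g$. Each is the last released box of its own column site. They are listed by increasing height, and we say that $c_i$ is in *slot* $i$. This ordering identifies $\operatorname{Inv}(\theta)$ with the invariants in $(\mathbb C^2)^{\otimes g}$. Unless stated otherwise, new sites are placed far enough apart to grow by one box at every step of the program. Polynomially bounded positions suffice for this.

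*Replacement in slot $i$.* Release the first box $\beta$ of a new site, and the boxes $c_j-1$ for $j>i$. Perform a step of size $g-i+1$, and close the site of $c_i$. The history $H$ adds $c_i,\dots,c_g$, and $H'$ adds the boxes just released. By Corollary 2.2(a), the effect on $\operatorname{Inv}$ is a non-zero scalar, with $\beta$ now in slot $i$. Give the new site a height between those of slots $i-1$ and $i$, and put the threshold just below the old site. (It is the shift of the later slots that prevents them from interacting with slot $i$.)

*The gate $s_i+1/u$.* Perform the following operations.

1. Replace slot $i$ by a box $x$.
2. Replace slot $i+1$ by $x+u$.
3. Interchange these two boxes in the list.
4. Replace $x$, now in slot $i+1$, by a box $y$.
5. Replace $x+u$, now in slot $i$, by a box $z$.

The sites of $x$ and $x+u$ never grow, so they are disjoint. The interchange applies $s_i+1/u$, and the other operations are scalars. For $(\dagger)$, give $x,y,x+u,z$ decreasing heights between the original heights of slots $i-1$ and $i$.

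*An input.* Replace slot $g-1$ and then slot $g$ by boxes $\alpha_1,\alpha_2$, and give their two sites equal heights. Release $\beta_1$, perform a step of size one, release $\beta_2$, and perform another such step. Then close the sites of $\alpha_1$ and $\alpha_2$. Both thresholds equal the common height. The boxes $\beta_1,\beta_2$ become the last two slots, with heights just below it.

The history $H$ may add $\alpha_1,\alpha_2$ in either order. Before each step, reorder the list so that the box being replaced is last, and apply Corollary 2.2(a). One order needs one interchange, and the other needs two. Each $s+1/u$ has non-zero eigenvalues of opposite signs. So the two resulting operators have eigenvalue ratios of opposite signs, and form a basis of $U$.

*An output.* Release $\beta_1$ and $\beta_2$ together, with heights just below slot $g-1$. Perform two steps of size one, in which $H$ adds $c_g$ and then $c_{g-1}$. Close each of these two sites after its step. Now $H'$ may add $\beta_1,\beta_2$ in either order. Reaching the list that ends in $(\beta_1,\beta_2)$ again takes one or two interchanges, so we obtain a basis of $U$.

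*The beginning.* Release the boxes of $a$ dominoes one at a time, each followed by a step of size one. Then close the entrance. The thresholds equal the height of the entrance, which exceeds all other heights. The history $H$ may add $\rho$ in any order.

Give the dominoes distinct heights. Starting with the highest, replace each by two new isolated boxes in two steps of size one, and close its site. The new sites are lower than all the dominoes. By Corollary 2.2(b) and (c), each such splitting is the inclusion $\bigwedge^2\mathbb C^2\to\mathbb C^2\otimes\mathbb C^2$, up to a scalar. Dominoes can be moved in the list at the cost of a scalar. So we obtain $\varepsilon^{\otimes a}$.

*The end.* Repeatedly replace the last two isolated boxes by a new domino, in two steps of size one. By Corollary 2.2(a) and (c), this is contraction with $\varepsilon$, up to a scalar. These dominoes share one height, lower than all others.

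Insert $p_0+a$ and perform $a$ steps of size one. Then insert $p_0$ and perform $a$ more. The thresholds equal the height of the dominoes, which $H$ may add in any order. Close the dominoes and make the final insertions.

*There are no other histories.* At level $g$, the boxes available at a step are exactly those that $H'$ is meant to add, except at the outputs and in the exit. At an output there are the two orders described. In the exit the order is forced.

At level $0$, let $\nu(\Sigma,\tau)$ be the number of boxes added to the site $\Sigma$ at the step $\tau$. The sum
$$\sum_{\Sigma,\tau}\big(\operatorname{height}(\Sigma)-\operatorname{threshold}(\tau)\big)\,\nu(\Sigma,\tau)$$
is the same for all histories, because the row and column sums of $\nu$ are fixed. A column site receives at most one box per step, and only while it is open. So, by $(\dagger)$, the intended histories maximize every summand. Hence every history satisfies $(\dagger)$. The only freedom lies in the ties between heights and thresholds, which give the choices listed above.

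*Conclusion.* The maps $\Gamma_{H,H'}$ factor through $S^\Delta$, so they are supported on $S^{(a,a)}$. This module has a one-dimensional space of $S_a\times S_a$-invariants. By Proposition 4.2, the entries of $d$ are therefore the scalars by which the $\Gamma_{H,H'}$ act on $\operatorname{Inv}$, up to one common non-zero factor.

Each choice in a history affects only its own stretch of the program. Thus $d=\gamma\otimes M_\Psi$, with $M_\Psi$ written in the bases of $U$ found above. Here $\gamma$ is a linear form on the span of the choices of $H$ at the beginning and the end. It is non-zero by Lemma 5.1, so the cokernels agree. $\square$

**Proposition 5.3.** *From $C$ one can construct in polynomial time a word $\Psi$ with $M_\Psi\doteq M_C$ in a suitable basis of $U$.*

*Proof.* The eigenvalue ratio of $s+1/u$ is $-(u-1)/(u+1)$. The product of the gates with $u=2,-3,-5$ has ratio $-1$, so it is $\doteq s$. The values $u=\pm(2l+1)$ then give all non-zero rational ratios.

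So, up to scalars, we can use all permutations and all invertible rational elements of $U$. Any closed tensor network built from these, the variables, $\varepsilon$ and its dual is the value of a word of polynomial length: create all the copies of $\varepsilon$ first, and perform all the contractions last.

Identify $U$ with the invariants in $(\mathbb C^2)^{\otimes4}$. We construct the projector onto $U$. On three factors, take the following partial trace over an auxiliary factor $0$:
$$t=\operatorname{tr}_0\prod_{j=1}^3\big((0j)-\tfrac12\big)=\tfrac12-\tfrac12\big((12)+(13)+(23)\big)+\zeta ,$$
where $\zeta$ is a $3$-cycle. The operator $t$ vanishes on the trivial $S_3$-module, and $t^2=-\frac34$ on $S^{(2,1)}$. So we have the projector $\Pi$ onto the type $(2,1)$ on the factors $1,2,3$.

Put $\Theta=\Pi\big((34)-\frac13\big)\Pi$, and let $\Theta'$ be its conjugate by $(13)(24)$. Three types occur in $(\mathbb C^2)^{\otimes4}$.

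* On $S^{(4)}$, the operator $\Theta$ vanishes.
* On $S^{(3,1)}\subset\mathbb C^4$, the image of $\Pi$ is spanned by $(1,-1,0,0)$ and $(1,1,-2,0)$. The operator $\Theta$ kills the second vector, and is a multiple of the orthogonal projector onto the first. Hence $\Theta'\Theta=0$.
* On $S^{(2,2)}=U$, we have $\Theta'\Theta=\big((12)-\frac13\big)\big((34)-\frac13\big)$.

Composing $\Theta'\Theta$ with the inverses of the last two factors gives the projector onto $U$.

We can now form tensor networks over $U$, with four wires and a projector for each edge. Use the two idempotents of $U$ as a basis. The trace form is diagonal in this basis, and all invertible rational diagonal matrices are available. Joining three edges in a ring gives $\operatorname{tr}(xyz)$, which is the ternary equality tensor up to a diagonal matrix. The vectors $(1,\pm1)$ are available too.

By Young's formula for the shape $(2,2)$, the transposition $(23)$ acts as $G=\left(\begin{smallmatrix}1&1\\3&-1\end{smallmatrix}\right)$ up to diagonal factors. We have
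$$G\operatorname{diag}(3,-1)\,G=\begin{pmatrix}0&4\\12&8\end{pmatrix}.$$
Rescaling gives $G_x=\left(\begin{smallmatrix}0&1\\1&x\end{smallmatrix}\right)$ for every rational $x\neq0$. The products $G_x^{-1}G_y$ are all the upper unipotent matrices. So all of $\mathrm{GL}_2(\mathbb Q)$ is available, including negation and the matrix $[w\le x]$.

The identity
$$1-xyz=\sum_{w\in\{0,1\}}(-1)^w[w\le x][w\le y][w\le z]$$
now gives the indicator function of any clause with three literals. Introduce a variable for each gate of $C$, and impose by such clauses that the gates are evaluated correctly and that the result is $1$. Summing over the new variables gives $C(x,y)$. Only finitely many fixed pieces are used, so the size is polynomial. $\square$

Propositions 4.2, 5.2 and 5.3 prove Theorem 1.3. Theorem 1.1 follows by Proposition 3.4.

*Proof of Corollary 1.2.* For hardness we argue as in [GKP]. Given a polynomial-space machine and its input, add a clock. We may assume that the configuration graph is acyclic, and that an accepting run reaches a fixed configuration after an odd number of moves. Take the adjacency matrix, add the identity matrix, and add one edge from the accepting configuration back to the start. A circuit of polynomial size computes the entries of this 0/1 matrix. Its determinant is $0$ if the machine accepts and $1$ otherwise. Now apply Theorem 1.1.

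For membership in PSPACE, use the Koszul complex and the generating minors. They express a multigraded Betti number through the ranks of exponentially large integer matrices whose entries are computable in polynomial time. Rank is computable in polylogarithmic space [Mul], so polynomial space suffices here. Multiplicities for $L$ are alternating sums of weight multiplicities, by Weyl's formula.

The positivity of a #P function is a problem in NP, and that of a GapP function is a problem in PP. Finally, GapP is closed under exponential signed sums [FFK]. So, by Weyl's formula, a GapP formula for the multigraded Betti numbers of $Y_P(w)$ would give one for the multiplicities in Theorem 1.1(a). $\square$

## 6. An example

Take $a=2$ and the word $\Psi=\prod_{j=1}^3(s_2+1/u_j)$, with no variables. The symmetric and alternating parts of $\varepsilon\otimes\varepsilon$ under $s_2$ have squared norms in the ratio $3:1$. So the Betti number constructed from $\Psi$ is $1$ if
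$$3(u_1+1)(u_2+1)(u_3+1)=(u_1-1)(u_2-1)(u_3-1),$$
and $0$ otherwise. The equation holds, for instance, at $(-4,-6,-8)$. The multiplicities $|\mathcal H_0|$ and $|\mathcal H_g|=1$ supplied by Bott's theorem are the same for all $(u_1,u_2,u_3)$. Only the differential detects the integer points of this cubic surface.

## 7. Further remarks

**Hilbert series.** The alternating sums $\sum_i(-1)^i\beta_{i,\delta}$ lie in GapP, since they are determined by counting standard monomials. Corollary 1.2 shows that the cancellation in these sums cannot be undone by any signed counting procedure, unless PP = PSPACE.

**Scope.** The results concern multigraded and equivariant Betti numbers in characteristic zero. We do not prove hardness for the coarser $\mathbb Z$-graded Betti numbers, or in a fixed positive characteristic.
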